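\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf k}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{$p$-curvature of periodic families of flat connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Etingof and Varchenko proved that the $p$-curvature of a periodic pencil $d-\sum_j s_jB_j$ of flat connections is isospectral to $\sum_j(s_j-s_j^p)B_j^{(1)}$. We remove the assumption that the family is a pencil. We show that every periodic family $\nabla(\bs)$ in characteristic zero has a classical limit $B^\infty(\bs)$, homogeneous of degree one, whose spectrum is described by the critical points of a master function. At almost all primes, the $p$-curvature of $\nabla(\bs)$ is isospectral to the Frobenius twist of $B^\infty$ evaluated at $\bs-\bs^p$ if and only if the $p$-curvature of $\nabla(0)$ is nilpotent. In characteristic $p$, this criterion holds for families of rank $N$ and degree $\ell$ that lift modulo $p^2$, provided $p>N\ell$. The bound is optimal for $\ell\ge2$, and the lifting cannot be omitted. As an application, we answer both parts of a question of Etingof and Varchenko on generalized Gauss-Manin connections, and compute the spectrum of their $p$-curvature for arbitrary critical loci.
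\end{abstract}

\tableofcontents

\section{Introduction}

The {\bf $p$-curvature} of a flat connection in characteristic $p$ is a tuple of commuting endomorphisms that reflects the arithmetic of the connection. For instance, Katz showed that it is nilpotent for Gauss-Manin connections (\cite{K1,K2}). When it is not nilpotent, its eigenvalues are seldom known in closed form.

Etingof and Varchenko found a large class of exceptions. A family $\nabla(\bs)$, $\bs=(s_1,\dots,s_n)$, is {\bf periodic} if the shifts $s_j\mapsto s_j+1$ generically preserve its isomorphism class, and it is a {\bf pencil} if $\nabla(\bs)=d-\sum_j s_jB_j$ (\cite{EV1}). By \cite{EV2}, Theorem 3.3, the $p$-curvature of a periodic pencil is isospectral to $\sum_j(s_j-s_j^p)B_j^{(1)}$. The proof uses linearity in $\bs$ twice: to bound the $p$-curvature at $\bs=\infty$, and to make it vanish at $\bs=0$. For $n=1$, Theorem 5.8 of \cite{EV2} turns these two consequences into hypotheses, by requiring the family to be a {\bf pseudo-pencil} and to be {\bf trivializable at $0$}. Question 5.10 of \cite{EV2} asks whether generalized Gauss-Manin connections satisfy these hypotheses.

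We show that periodicity itself does almost all of this work. In characteristic zero, {\it every} periodic family, in any number of parameters, is a pseudo-pencil. It therefore has a {\bf classical limit} $B^\infty(\bs)$, which for a pencil is $\sum_j s_jB_j$. Our main result (Theorems \ref{main} and \ref{main0}) is that at almost all primes
\begin{gather*}
\text{the $p$-curvature of $\nabla(\bs)$ is isospectral to $B^{\infty(1)}(\bs-\bs^p)$}\\
\Longleftrightarrow\quad\text{the $p$-curvature of $\nabla(0)$ is nilpotent.}
\end{gather*}
The condition on $\nabla(0)$ is plainly necessary, and no other hypothesis remains. The statement comes from a theorem in characteristic $p$ for families of rank $N$ and degree $\le\ell$ that lift modulo $p^2$, valid for $p>N\ell$. Examples show that this bound is optimal for all $N$ and all $\ell\ge2$, and that the lifting is needed for every odd $p$.

We then describe the spectrum more concretely. For every periodic family it is given by the critical points of a master function, as in the Bethe ansatz (Theorem \ref{master}); this adds to the conclusion of \cite{EV2} even for pencils. For generalized Gauss-Manin connections we answer both parts of Question 5.10 affirmatively (Theorem \ref{question}). We also compute the eigenvalues of their $p$-curvature, with multiplicities, in every cohomological degree (Theorem \ref{local}). The critical points may be degenerate, non-isolated, or at infinity. A localization formula in this generality was hoped for in \cite{EV2}, Remark 3.17.

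Several special cases were known. Varchenko and Vologodsky \cite{VV} localized the simplest KZ connection to the critical points of its master function. Koroteev and Smirnov \cite{KS} treated quantum connections of Nakajima varieties. Tarasov and Varchenko \cite{TV} construct eigenvectors of $p$-curvature from an integral representation, leaving open whether these are nonzero and exhaust the spectrum. The last step of our proof, a comparison of degrees, is that of \cite{EV2}. Our computation modulo $p^2$ is a form of the Lagrangian property of $p$-supports, conjectured by Kontsevich \cite{Ko} and proved by Bitoun \cite{Bi}. Deriving this property from a lifting modulo $p^2$ is an idea of Van den Bergh \cite{VdB}, based on \cite{BK}; see also \cite{E}. What we add is its use to control the spectrum at $\bs=0$, together with a separate argument at $\bs=\infty$.

The paper is arranged as follows.

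Section 2 fixes notation and collects some lemmas.

Section 3 contains the main theorem in characteristic $p$ and the examples showing its sharpness.

Section 4 treats families in characteristic zero and constructs their master functions.

Section 5 is devoted to generalized Gauss-Manin connections.

\section{Preliminaries}

Let $\kk$ be an algebraically closed field, $X$ a smooth irreducible variety over $\kk$, and $K=\kk(X)$. Fix \'etale coordinates $x_1,\dots,x_r$ on a dense open subset of $X$, and put $\partial_i=\partial/\partial x_i$. Let $F=K(\bs)$, let $\delta_j=\partial/\partial s_j$, and let $\sigma_j$ be the shift $s_j\mapsto s_j+1$. The derivations extend uniquely to separable algebraic extensions of $F$.

We use two discrete valuations of $F$, both trivial on $K$. One is $-\deg$, where $\deg$ is the total degree in $\bs$. The other is $\ord$, the order of vanishing at $\bs=0$. We denote their valuation rings by $\cO_\infty$ and $\cO_0$, and fix extensions of both valuations to $\overline F$. Finally, $\fm=(s_1,\dots,s_n)\subset K[\bs]$.

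\subsection{Families of flat connections}

Our results concern characteristic polynomials, so we work at the generic point of $X$.

\begin{definition}
A {\bf family} of rank $N$ is a finitely generated torsion-free $K[\bs]$-module $M$ of rank $N$, with commuting $\kk[\bs]$-linear operators $\nabla_1,\dots,\nabla_r$ such that $\nabla_i(fv)=f\nabla_iv+\partial_i(f)v$. We write $\nabla(0)$ for the induced connection on $M/\fm M$.

In a basis of $M_F=M\otimes_{K[\bs]}F$ we have $\nabla_i=\partial_i-B_i$ with $B_i\in{\rm Mat}_N(F)$. The family is {\bf periodic} if there are {\bf shift operators} $A_j\in GL_N(F)$ with
\begin{equation}\label{shift}
(\partial_i-\sigma_jB_i)\circ A_j=A_j\circ(\partial_i-B_i)\quad\text{for all }i,j.
\end{equation}
It has {\bf degree $\le\ell$} if in some basis all entries of all $B_i$ have degree $\le \ell$. A family of degree $\le1$ is a {\bf pseudo-pencil}.\footnote{For $n=1$ this is the definition of \cite{EV1,EV2}. For $n>1$, \cite{EV1} imposes a condition on each variable separately, whereas we use the total degree.}
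\end{definition}

The polynomial families of \cite{EV1,EV2} correspond to $M=K[\bs]^N$. Non-free modules are needed in Section 5. The shift operators are not required to commute.

A family is a pseudo-pencil if and only if the operators $s_1^{-1}\nabla_i$ preserve a common $\cO_\infty$-lattice in $M_F$. In a basis of such a lattice, let $B_i^\infty$ be the leading part of $B_i$ that is homogeneous of degree $1$; entries of smaller degree are replaced by $0$. Flatness implies $[B_i^\infty,B_k^\infty]=0$. We call $B^\infty=\sum_iB_i^\infty dx_i$ the {\bf classical limit}, and put
\[
\chi_\infty(z,\xi;\bs)=\det\Bigl(z-\sum_i\xi_iB_i^\infty\Bigr).
\]

\subsection{$p$-curvature}

Let ${\rm char}(\kk)=p$. The $p$-curvature operators $C_i=\nabla_i^p$ are $K[\bs]$-linear, and commute with each other and with all $\nabla_k$ (\cite{K1}, Section 5). We write $C_i(0)$ for their action on $M/\fm M$, and put
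\[
\chi(z,\xi;\bs)=\det\Bigl(z-\sum_i\xi_iC_i\Bigr).
\]
Since $M$ is finitely generated and $K[\bs,\xi]$ is normal, $\chi$ is a polynomial. Its coefficients are killed by all $\partial_i$, because the $C_i$ are horizontal. If $M$ is periodic, then $\chi$ is invariant under all $\sigma_j$, so it is a polynomial in
\[
\bu=\bs-\bs^p=(s_1-s_1^p,\dots,s_n-s_n^p).
\]
The {\bf Frobenius twist} $f^{(1)}$ of a rational function $f$ of $z,\xi,\bs$ is obtained by raising its coefficients in $K$ to the $p$-th power.

\begin{lemma}\label{nilp}
The operator $C_i(0)$ is nilpotent if and only if all eigenvalues $\lambda$ of $C_i$ satisfy $\ord\lambda>0$. If $C_i(0)=0$, then they satisfy $\ord\lambda\ge1$.
\end{lemma}

\begin{proof}
If $C_i^kM\subset\fm M$, then $C_i^k/s_1$ preserves the lattice $\cO_0M$, so $\ord\lambda\ge1/k$. Conversely, if all $\ord\lambda>0$, then the non-leading coefficients of the characteristic polynomial of $C_i$ lie in $\fm$. Hence $C_i^NM\subset\fm M$.
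\end{proof}

\begin{lemma}\label{trace}
Write $\nabla_i=\partial_i-B_i$ and $C_i$ in a basis over a finite separable extension of $F$. If a matrix $P$ commutes with $\nabla_i$, then
\[
\Tr(P\,\delta_jC_i)=-\partial_i^{p-1}\Tr(P\,\delta_jB_i).
\]
\end{lemma}

\begin{proof}
Since $[\delta_j,\nabla_i]=-\delta_jB_i$ and $(a-b)^{p-1}=\sum_k a^kb^{p-1-k}$ in characteristic $p$, we have
\[
\delta_jC_i=-\sum_{k=0}^{p-1}\nabla_i^k\circ\delta_jB_i\circ\nabla_i^{p-1-k}=-({\rm ad}\,\nabla_i)^{p-1}(\delta_jB_i).
\]
Now use that $\Tr(P[\nabla_i,Z])=\Tr[\nabla_i,PZ]=\partial_i\Tr(PZ)$ for any matrix $Z$.
\end{proof}

We will also use a consequence of Newton's identities. If $p>N$, then for any valuation $v$ and any $N\times N$ matrix $C$ with eigenvalues $\lambda$,
\begin{equation}\label{newton}
\min_\lambda v(\lambda)=\min_{1\le m\le N}\frac{v(\Tr C^m)}{m}.
\end{equation}

\subsection{Liftings and reductions}\label{reduct}

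Let ${\rm char}(\kk)=p$. Each finite separable extension $E$ of $\kk(\mathbf x,\bs)$ lifts uniquely to a finite \'etale algebra $\widetilde E$ over $W_2(\kk)[\mathbf x,\bs]_{(p)}$. This is a local ring, flat over $\mathbb Z/p^2$, to which $\partial_i$ and $\delta_j$ extend uniquely. Similarly $K$ lifts to $\widetilde K$, and $\widetilde F=\widetilde K[\bs]_{(p)}$. The shifts act on $\widetilde F$, and Taylor's formula gives
\begin{equation}\label{taylor}
\sigma_j^p=1+p\,\delta_j .
\end{equation}
We call a periodic family {\bf liftable} if the matrices $B_i$ and some shift operators $A_j$ lift to matrices over $\widetilde F$ that still satisfy \eqref{shift}.

Now let ${\rm char}(\kk)=0$. A periodic family, its shift operators, and any finite amount of further data are defined over a finitely generated subring $S\subset\kk$. A homomorphism from $S$ to an algebraically closed field of characteristic $p$ gives a {\bf reduction}. A property holds for {\bf almost all reductions} if it holds for all of them after enlarging $S$. For $\kk=\overline{\mathbb Q}$, this amounts to excluding finitely many primes. A connection is {\bf globally nilpotent} if almost all its reductions have nilpotent $p$-curvature. This property passes to subquotients and extensions.

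By generic freeness, almost all reductions of $M$ are torsion-free of rank $N$, so they are periodic families. They are also liftable: we may take $S$ smooth over $\mathbb Z$, and then every homomorphism from $S$ to a perfect field lifts to its Witt vectors of length $2$.

\subsection{Two lemmas on valuations}

The first lemma uses the saturation argument of \cite{EV2}, Proposition 5.3, and the classical proof of Fuchs' criterion.

\begin{lemma}\label{lattice}
Let $\cO$ be a discrete valuation ring with fraction field $E$ and maximal ideal $\mathfrak n$, preserved by commuting derivations $\partial_i$. Let $0\ne h\in\mathfrak n$ be killed by all $\partial_i$, and let $\nabla_i=\partial_i-B_i$ be commuting operators on $E^N$.

(i) Suppose that ${\rm char}(E)=p$, $\partial_i^p=0$, and the characteristic polynomials of all $h^p\nabla_i^p$ have coefficients in $\cO$. Then the operators $h\nabla_i$ preserve a common lattice.

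(ii) Suppose that $h\nabla_i$ preserves a lattice. If $(h\nabla_i)^mv=\sum_{k<m}a_k(h\nabla_i)^kv$ is the first linear relation among the iterates of a vector $v$, then all $a_k\in\cO$.
\end{lemma}

\begin{proof}
(i) Consider the $\cO$-span of all vectors $\prod_i(h\nabla_i)^{\alpha_i}v$, with $v$ in the standard basis. By the Leibniz rule it is stable under each $h\nabla_i$. By the Cayley-Hamilton theorem, the vectors with all $\alpha_i<pN$ generate it.

(ii) The $\cO$-span $\Lambda$ of all iterates of $v$ lies in a lattice, so it is free of rank $m$. Since $h\partial_i\cO\subset\mathfrak n$, the operator $h\nabla_i$ acts linearly on $\Lambda/\mathfrak n\Lambda$, with cyclic vector $v$. Thus the first $m$ iterates form a basis of $\Lambda/\mathfrak n\Lambda$, and hence of $\Lambda$.
\end{proof}

\begin{lemma}\label{tame}
Let $E/E_0$ be a Galois extension of fields of characteristic $p$, of finite degree prime to $p$. Let $v$ be a discrete valuation of $E$ and $\Delta$ a derivation of $E$. If $v(\Delta f)\ge v(f)$ for all $f\in E_0$, then the same holds for all $f\in E$.
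\end{lemma}

\begin{proof}
The valuation ring $(\cO,\mathfrak n)$ of $E$ is a localization of a finite algebra over that of $E_0$. So $v(\Delta f)$ is bounded below on $\cO$. Writing $f$ as a unit times a power of a uniformizer, we see that $v(\Delta f/f)$ is bounded below on $E^\times$.

Suppose its minimum is negative. Then for a suitable $c\in\mathfrak n$, the formula $\psi(f)=c\Delta f/f$ defines a nonzero homomorphism $E^\times\to\cO/\mathfrak n$ that is trivial on $E_0^\times$. The derivation $c\Delta$ induces a derivation of $\cO/\mathfrak n$ killing the residue field of $E_0$. The residue degree is prime to $p$, so the induced derivation is zero, and $\psi$ kills $\cO^\times$. Hence $\psi$ factors through $v(E^\times)/v(E_0^\times)$. This group has order prime to $p$, so $\psi=0$, a contradiction.
\end{proof}

\section{Periodic families and their $p$-curvature}

In this section ${\rm char}(\kk)=p$.

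\subsection{The main theorem}

For a pseudo-pencil, consider the identity
\begin{equation}\label{iso}
\chi(z,\xi;\bs)=\chi_\infty^{(1)}(z,\xi;\bs-\bs^p).
\end{equation}
It says that the joint spectrum of the $C_i$, counted with multiplicities, is that of the operators $B_i^{\infty(1)}(\bs-\bs^p)$.

\begin{theorem}\label{main}
Let $M$ be a periodic family of rank $N$ and degree $\le\ell$, where $\ell\ge1$.

(i) If $p>N\ell$, then $M$ is a pseudo-pencil.

(ii) If $M$ is a pseudo-pencil, then $\chi_\infty$ is a polynomial independent of the basis. If moreover all $C_i(0)$ vanish, then \eqref{iso} holds.

(iii) If $p>N\ell$ and $M$ is liftable, then \eqref{iso} holds if and only if all $C_i(0)$ are nilpotent.
\end{theorem}

Part (ii) holds for every $p$ and contains \cite{EV2}, Theorem 3.3. It is proved by the argument given there. The new parts (i) and (iii) rest on the following two propositions. In their proofs we fix $i$ and drop it from $\partial_i,\nabla_i,B_i,C_i$.

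\subsection{Growth at infinity}

\begin{proposition}\label{infinity}
If $M$ is periodic of degree $\le\ell$, with $\ell\ge1$ and $p>N\ell$, then all eigenvalues of $C_i$ have degree $\le p$.
\end{proposition}

\begin{proof}
Let $pa$ be the largest degree of an eigenvalue, and suppose $a>1$. Since $\partial$ does not raise degrees, $\deg B\le\ell$ implies $\deg C\le p\ell$. So $a\le\ell$.

By \eqref{newton}, there is $m\le N$ with $\deg\Tr C^m=pam$. By periodicity, $\Tr C^m=\varphi(\bu)$ for a polynomial $\varphi$ over $K$. Its degree is $am$, and $0<am\le N\ell<p$. By Euler's identity, some $\partial\varphi/\partial u_j$ has degree exactly $am-1$. Since $\delta_ju_j=1$, we get
\begin{equation}\label{lower}
\deg(\delta_j\Tr C^m)=p(am-1).
\end{equation}

Now pass to the separable extension $F(s_1^{1/m})$, which contains $h=s_1^{-a}$. On this field, as on $F$, the derivation $\partial$ does not raise degrees, and $\delta_j$ lowers them by at least $1$. Lemma \ref{lattice}(i), applied to the single derivation $\partial$, gives a basis in which $\deg B\le a$. In this basis $\deg C\le pa$ and $\deg\delta_jB\le a-1$. By Lemma \ref{trace},
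\[
\delta_j\Tr C^m=-m\,\partial^{p-1}\Tr(C^{m-1}\delta_jB),
\]
and the right hand side has degree $\le pa(m-1)+a-1$. Comparing with \eqref{lower} gives $p(a-1)\le a-1$, a contradiction.
\end{proof}

\subsection{Vanishing at zero}

\begin{proposition}\label{zero}
Let $M$ be a liftable periodic family of rank $N<p$. Then every eigenvalue $\lambda$ of $C_i$ satisfies $\ord(\delta_j\lambda)\ge0$ for all $j$. If $C_i(0)$ is nilpotent, then $\ord\lambda\ge1$.
\end{proposition}

\begin{proof}
Let $E$ be the splitting field of the characteristic polynomial of $C$. Since $N<p$, it is Galois over $F$, of degree prime to $p$. Let $K',F',E'$ be the kernels of $\partial$ on $K,F,E$. Then $F'=K'(\bs)$. The group ${\rm Gal}(E/F)$ commutes with $\partial$, so $E'/F'$ is also Galois of degree prime to $p$. The eigenvalues of $C$ are separable over $F'$, so they lie in $E'$. Hence $\nabla$ preserves the generalized eigenspaces of $C$.

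{\bf Step 1: a derivation of $E'$.} Since $\partial^p=0$ on $E$, we can define $\Delta:E\to E$ by
\[
\partial^p\widetilde f=-p\,\Delta f,
\]
where $\widetilde f\in\widetilde E$ is any lift of $f$. The map $\Delta$ commutes with $\partial$, so it preserves $E'$. If $f,g\in E'$, then $\partial\widetilde f$ and $\partial\widetilde g$ are divisible by $p$, so the middle terms in the Leibniz formula for $\partial^p(\widetilde f\widetilde g)$ vanish. Thus $\Delta$ is a derivation of $E'$.\footnote{It is the derivative with respect to $x_i^p$.} It preserves $K'$ and kills all $s_j$, so it does not lower $\ord$ on $F'$. By Lemma \ref{tame},
\begin{equation}\label{bounded}
\ord(\Delta\tau/\tau)\ge0\quad\text{for all }0\ne\tau\in E'.
\end{equation}

{\bf Step 2: the $p$-fold shift.} Let $\widetilde\nabla=\partial-\widetilde B$ and $\widetilde A_j$ be the given lifts, and put
\[
\widetilde T=\sigma_j^{p-1}(\widetilde A_j)\cdots\sigma_j(\widetilde A_j)\,\widetilde A_j .
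\]
By \eqref{shift} and \eqref{taylor},
\begin{equation}\label{modp2}
[\widetilde\nabla,\widetilde T]=p\,(\delta_jB)\,T,
\end{equation}
where $T$ is the reduction of $\widetilde T$ modulo $p$. In particular, $T$ commutes with $\nabla$, and hence with $C$.

Choose a basis of $E^N$ adapted to the generalized eigenspaces of $C$, and lift it to $\widetilde E^N$. In the lifted basis, $\widetilde\nabla$ and $\widetilde T$ are block diagonal modulo $p$, so any product of two off-diagonal blocks is zero. The diagonal block of \eqref{modp2} attached to $\lambda$ therefore reads
\[
[\widetilde\nabla_\lambda,\widetilde T_\lambda]=p\,Z_\lambda T_\lambda .
\]
Here $Z$ is the endomorphism whose matrix in the original basis is $\delta_jB$. Let $P$ be the spectral projector of $C$ attached to $\lambda$, and put $\widetilde\tau=\det\widetilde T_\lambda$. Multiplying by $\widetilde T_\lambda^{-1}$ and taking the trace, we obtain
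\[
\partial\widetilde\tau=p\,w\,\tau,\qquad w=\Tr(P\,\delta_jB),
\]
where $\tau\ne0$ is the reduction of $\widetilde\tau$. Thus $\tau\in E'$ and $\partial^p\widetilde\tau=p\,\tau\,\partial^{p-1}w$. By Lemma \ref{trace},
\[
\Delta\tau/\tau=-\partial^{p-1}w=\Tr(P\,\delta_jC).
\]
Let $m_\lambda<p$ be the multiplicity of $\lambda$. Then $\Tr(PC)=m_\lambda\lambda$. Also $\Tr((\delta_jP)C)=0$, because $P^2=P$ makes $\delta_jP$ off-diagonal with respect to $P$. Hence
\begin{equation}\label{lagr}
m_\lambda\,\delta_j\lambda=\Delta\tau/\tau .
\end{equation}
Together with \eqref{bounded}, this proves the first assertion.

{\bf Step 3: the nilpotent case.} Let $a$ be the smallest order of an eigenvalue. By Lemma \ref{nilp}, $a>0$. Suppose $a<1$. By \eqref{newton}, there is $m\le N$ such that the polynomial $\Tr C^m$ has order $am$, and $0<am<p$. By Euler's identity, $\ord(\delta_j\Tr C^m)=am-1$ for some $j$. On the other hand,
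\[
\delta_j\Tr C^m=m\sum_\lambda m_\lambda\lambda^{m-1}\delta_j\lambda
\]
has order $\ge a(m-1)$. Hence $a\ge1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Part (i) follows from Proposition \ref{infinity} and Lemma \ref{lattice}(i) with $h=1/s_1$.

Now let $M$ be a periodic pseudo-pencil. Let $c_m(\bs)$ and $b_m(\bs)$ be the coefficients of $z^{N-m}$ in $\chi$ and $\chi_\infty$. Write $c_m(\bs)=\gamma_m(\bu)$, where $\gamma_m$ is a polynomial over $K[\xi]$. In a basis with $\deg B_i\le1$ we have
\[
C_i=-(B_i^\infty)^p+(\text{terms of degree}<p).
\]
The joint eigenvalues of the $(B_i^\infty)^p$ are the $p$-th powers of those of the $B_i^\infty$. So $\deg c_m\le pm$, and the component of $c_m$ of degree $pm$ is $b_m^{(1)}(-\bs^p)$. It follows that $\deg\gamma_m\le m$, and that the component of $\gamma_m$ of degree $m$ is $b_m^{(1)}$. In particular, $\chi_\infty$ is a polynomial determined by $\chi$.

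Thus \eqref{iso} holds exactly when every $\gamma_m$ vanishes to order $\ge m$ at $\bu=0$, that is, when $\ord c_m\ge m$ for all $m$. Since the $C_i$ commute, this means that all eigenvalues of all $C_i$ have order $\ge1$. Parts (ii) and (iii) now follow from Lemma \ref{nilp} and Proposition \ref{zero}. \qed

\subsection{Sharpness}

The first example shows that for $\ell\ge2$ the bound $p>N\ell$ cannot be weakened, even for liftable families.

\begin{example}
Suppose that $\ell\ge2$ and $p\le N\ell$, and put $e=\min(N,p-1)$. Then $e\ell\ge p$, so we can write
\[
f(s)=s(s-1)\cdots(s-p+1)=f_1\cdots f_e
\]
with $f_k\in\mathbb Z[s]$ monic of degree $\le\ell$. Define a matrix $B$ by $Bv_k=f_kv_{k+1}$, $k\in\mathbb Z/e$. Consider the family $\partial-B$ on $\mathbb A^1$.

Modulo $p^2$ we have $f(s+1)=(1+p\epsilon)^ef(s)$, where $\epsilon=1/(e(s+1))$. Hence $B(s+1)=(1+p\epsilon)gB(s)g^{-1}$ for an invertible diagonal matrix $g(s)$. One checks that $g(1+p\epsilon xB)$ is a shift operator modulo $p^2$. So the family is periodic and liftable.

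Its $p$-curvature is $C=-B^p$. Since $B^e=f$, we have $C(0)=0$, and the eigenvalues of $C$ have degree $p^2/e>p$. So the family is not a pseudo-pencil. Adding trivial summands brings the rank up to $N$.

For $\ell=1$ and $N>p$, the same construction works with $e=p+1$. Now $C(0)$ is nilpotent and the eigenvalues have order $p/(p+1)<1$, so \eqref{iso} fails.
\end{example}

For $\ell=1$, part (i) is empty. Thus the only triples $(p,N,\ell)$ for which we have not decided the conclusion of part (iii) are those with $\ell=1$ and $N=p$.

The second example shows that liftability cannot be omitted from part (iii), even for $N=2$ and $\ell=1$.

\begin{example}
Let $p$ be odd. We start from the Bessel connection $\nabla=\partial-B(\nu)$ on $\mathbb G_m$, where
\[
B(\nu)=\frac1x\begin{pmatrix}\nu&1\\ x&0\end{pmatrix}.
\]
A direct check gives $(\partial-B(\nu-1))\circ B(\nu)=B(\nu)\circ(\partial-B(\nu))$, so it is periodic.

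The matrix $G=x^pC=(x\nabla)^p-x\nabla$ is polynomial in $x$ and $\nu$. Passing to the determinant connection gives $\Tr G=\nu-\nu^p$. Give $\nu$, $x$ and the two basis vectors the weights $1,2,1,0$. Then $xB$ has weight $1$ and $x\partial$ has weight $0$, so $\det G=-x^p+(\text{terms of weight}<2p)$. Moreover, $\det G$ is a polynomial in $x^p$ that vanishes at $x=0$. Hence $\det G=-x^p$.

Consequently, the family $\partial-B(2\mu)+\mu/x$ is periodic in $\mu$, and $x^p$ times its $p$-curvature has characteristic polynomial $z^2-(\mu-\mu^p)^2-x^p$. Pull it back to $X=\mathbb A^1\setminus\mathbb F_p$ along the \'etale map $b\mapsto x=-(b-b^p)^2$, and substitute $\mu=s+b^p$. Since $\partial(b^p)=0$, the result is a periodic family of degree $\le1$ in $s$, with shift operator regular on $X$. The characteristic polynomial becomes
\[
z^2-u\bigl(u+2(b-b^p)^p\bigr),\qquad u=s-s^p .
\]
So $C(0)$ is nilpotent, but \eqref{iso} fails.
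\end{example}

\begin{remark}
As in \cite{EV2}, isospectrality implies conjugacy when the spectrum is simple. It does not in general: if $J\ne0$ and $J^2=0$, then the pencil $d-sJ\,dx$ has shift operator $1+xJ$ and zero $p$-curvature.
\end{remark}

\section{Periodic families in characteristic zero}

From now on ${\rm char}(\kk)=0$.

\subsection{Removing the pencil condition}

\begin{theorem}\label{main0}
Let $M$ be any periodic family.

(i) $M$ is a pseudo-pencil, and $\chi_\infty$ is a polynomial independent of the basis.

(ii) For almost all reductions, \eqref{iso} holds if and only if the reduction of $\nabla(0)$ has nilpotent $p$-curvature. In particular, \eqref{iso} holds for almost all reductions if and only if $\nabla(0)$ is globally nilpotent.
\end{theorem}

\begin{proof}
Fix a basis of $M_F$ and a bound $\ell\ge1$ for the degrees of the $B_i$. Put $h=1/s_1$. For a basis vector $v$ and an index $i$, consider the first linear relation
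\[
(h\nabla_i)^mv=\sum_{k<m}a_k(h\nabla_i)^kv .
\]
For almost all reductions, $p>N\ell$, this remains the first relation, and the degrees of the $a_k$ and $B_i$ are unchanged. Theorem \ref{main}(i) and Lemma \ref{lattice}(ii) then give $a_k\in\cO_\infty$. Hence the iterates of all basis vectors span an $\cO_\infty$-lattice $L_i$ stable under $h\nabla_i$.

Every lattice lies in some $h^{-c}L_i$, which is again stable under $h\nabla_i$. Applying this to each $i$ in turn, we see that all vectors $\prod_i(h\nabla_i)^{\alpha_i}v$ lie in one lattice. Their $\cO_\infty$-span is a lattice stable under every $h\nabla_i$. So $M$ is a pseudo-pencil.

The formation of $\chi_\infty$ commutes with almost all reductions. A rational function is determined by almost all of its reductions, and it is a polynomial if they are. So the rest of (i) follows from Theorem \ref{main}(ii). Part (ii) follows from Theorem \ref{main}(iii), since almost all reductions are liftable (Subsection \ref{reduct}).
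\end{proof}

\subsection{Master functions}

Let $Y$ be a smooth, possibly disconnected variety over $K$, with invertible functions $\Phi_1,\dots,\Phi_n$. The {\bf master function} $\Phi^{\bs}=\prod_j\Phi_j^{s_j}$ has logarithmic differential
\[
\eta=\sum_js_j\,d\log\Phi_j,
\]
where $d$ is taken over $\kk$. A {\bf critical point} is a point $y\in Y(\overline F)$ at which the image of $\eta$ in $\Omega^1_{Y/K}\otimes_K\overline F$ vanishes. At such a point $\eta=\sum_i\beta_i(y)dx_i$ with $\beta_i(y)\in\overline F$.

\begin{theorem}\label{master}
For every periodic family there exist a master function with finitely many critical points, all nondegenerate, and an integer $e\ge1$, such that
\[
\chi_\infty^{\,e}=\prod_y\Bigl(z-\sum_i\xi_i\beta_i(y)\Bigr),
\]
where $y$ runs over the critical points.
\end{theorem}

So whenever $\nabla(0)$ is globally nilpotent, the eigenvalues of the $p$-curvature are given by a system of Bethe equations. This applies to all periodic pencils, including those with no known integral representation, such as the Dunkl connections of types $E_6,E_7,E_8$ (\cite{EV2}, Subsection 3.7).

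\begin{proof}
Let $\beta=(\beta_1,\dots,\beta_r)$ be a joint eigenvalue of the $B_i^\infty$. It is homogeneous of degree $1$ in $\bs$.

{\bf Step 1.} We find $t_1,\dots,t_n\in\overline F^\times$ such that
\begin{equation}\label{dlog}
\delta_j\beta_i=\partial_it_j/t_j\quad\text{for all }i,j.
\end{equation}
This is the usual semiclassical analysis of shift operators; compare \cite{EV1}, Section 4. Put $h=1/s_1$ and $\kappa=K(s_2/s_1,\dots,s_n/s_1)$, and embed $F=\kappa(h)$ in $\overline\kappa((h))$. The derivations extend continuously, $\delta_j$ maps $h^k\overline\kappa$ to $h^{k+1}\overline\kappa$, and $\exp(\delta_j)$ extends $\sigma_j$.

Choose $\xi\in\kk^r$ separating the joint eigenvalues, and put $\partial_\xi=\sum_i\xi_i\partial_i$ and $B_\xi=\sum_i\xi_iB_i$. Write $hB_\xi=R_0+hR_1+\cdots$. After a gauge transformation over $\overline\kappa$, the matrix $R_0$ is block diagonal, with one block for each joint eigenvalue. A gauge transformation $1+h^kQ$ with $k\ge1$ changes $R_k$ by $\pm[R_0,Q]$ and leaves the earlier coefficients unchanged. So by successive approximation we can make $B_\xi$ block diagonal.

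Suppose $B'$ and $B''$ have simple poles at $h=0$, and their leading coefficients have no common eigenvalue. Then $\partial_\xi Z=B'Z-ZB''$ forces $Z=0$, as one sees from the leading coefficient of $Z$. The off-diagonal blocks of $B_i$ satisfy such equations by flatness, and those of $A_j$ do so by \eqref{shift}. Hence all $B_i$ and $A_j$ are block diagonal.

Let the block of $\beta$ have size $m$. Let $\omega_i=m\beta_i+O(1)$ be the trace of this block of $B_i$, and let $a_j$ be the determinant of this block of $A_j$. By \eqref{shift},
\[
\partial_ia_j/a_j=\sigma_j\omega_i-\omega_i=m\,\delta_j\beta_i+O(h).
\]
So an $m$-th root of the leading coefficient of $a_j$ satisfies \eqref{dlog}.

{\bf Step 2.} We normalize the $t_j$. Put $\theta_k=\sum_js_j\,\delta_kt_j/t_j$. By \eqref{dlog} and homogeneity,
\[
\partial_i\theta_k=\sum_js_j\delta_j\delta_k\beta_i=0 .
\]
So $\theta_k$ lies in $L=\overline{\kk(\bs)}$. The $t_j$ are invertible functions on a connected affine scheme $U$ \'etale over $X_L$. Choose a point of $U(L)$ lying over a point of $X(\kk)$. Evaluation at this point commutes with each $\delta_k$, since it does so on functions from $X_L$ and $U$ is \'etale. Thus the values $c_j\in L^\times$ of the $t_j$ satisfy $\sum_js_j\,\delta_kc_j/c_j=\theta_k$. Replacing $t_j$ by $t_j/c_j$ preserves \eqref{dlog} and makes all $\theta_k$ vanish. Since $\sum_js_j\delta_j\beta_i=\beta_i$, we obtain
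\begin{equation}\label{conormal}
\sum_js_j\,d\log t_j=\sum_i\beta_i\,dx_i\quad\text{in }\Omega^1_{\overline F/\kk}.
\end{equation}

{\bf Step 3.} Let $Y_\beta$ be the smooth locus of the closure of $t=(t_1,\dots,t_n)$ in $(\mathbb G_m^n)_K$, and let $\Phi_j$ be the coordinate functions. The forms $d\log\Phi_j$ generate $\Omega^1_{Y_\beta/K}$. So the zero scheme $\mathcal Z\subset Y_\beta\times\mathbb A^n$ of the relative form $\eta$ is a vector bundle over $Y_\beta$, and it is integral of dimension $n$ over $K$.

The map $\Omega^1_{K(t)/K}\otimes\overline F\to\Omega^1_{\overline F/K}$ is injective, so \eqref{conormal} shows that $(t,\bs)$ is a point of $\mathcal Z$. It has transcendence degree $n$ over $K$, so it is the generic point. Hence the generic fiber of $\mathcal Z\to\mathbb A^n$ is ${\rm Spec}\,F(t)$. The critical points are therefore the conjugates of $t$ over $F$, and they are nondegenerate. By \eqref{conormal}, the values $\beta(y)$ run through the conjugates of $\beta$, each $[F(t):F(\beta)]$ times.

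The joint spectrum of $B^\infty$ is a sum of Galois orbits. So a disjoint union of suitable numbers of copies of the $Y_\beta$ has the required property.
\end{proof}

\section{Generalized Gauss-Manin connections}

Let $Y$ be the generic fiber of a smooth morphism to $X$, and let $\Phi^{\bs}$ be a master function on $Y$. Choose a smooth compactification $\overline Y$ over $K$ whose boundary $D$ is a simple normal crossing divisor, and put $\Omega^\bullet=\Omega^\bullet_{\overline Y/K}(\log D)$. Let $M^q$ be the $K[\bs]$-module
\[
\HH^q(\overline Y,\Omega^\bullet[\bs],d-\eta)
\]
modulo torsion. It is finitely generated and carries the Gauss-Manin connection. Recall from \cite{KO} that this connection is the connecting homomorphism of
\begin{equation}\label{KO}
0\to\Omega^1_{K/\kk}\otimes\Omega^{\bullet-1}\to\Omega^\bullet_{\overline Y/\kk}(\log D)/{\rm Fil}^2\to\Omega^\bullet\to0
\end{equation}
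with differential $d-\eta$, where ${\rm Fil}^2$ is the ideal generated by $\Omega^2_{K/\kk}$.

The residues of $\eta$ are linear forms in $\bs$, so none of them is a nonzero integer. By Deligne's comparison theorem (\cite{De}, II.6.10), $M^q_F$ is therefore the de Rham cohomology of $Y_F$ with differential $d-\eta$. This is the {\bf generalized Gauss-Manin connection} of \cite{EV2}. Multiplication by $\Phi_j$ is a shift operator, so $M^q$ is a periodic family.

\subsection{The question of Etingof and Varchenko}

In the terminology of \cite{EV2}, a one-parameter family is {\bf globally trivializable at $0$} if almost all of its reductions can be brought, by a gauge transformation over the function field, to the form $d-sB_0(s)$ with $B_0$ regular at $s=0$.

\begin{theorem}\label{question}
Each $M^q$ is a pseudo-pencil, and \eqref{iso} holds for almost all its reductions. If $n=1$, then $M^q$ is globally trivializable at $0$. Thus both parts of \cite{EV2}, Question 5.10 have an affirmative answer.
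\end{theorem}

\begin{proof}
By Theorem \ref{main0}, the first assertion will follow once we show that $M^q/\fm M^q$ is globally nilpotent. The \v Cech complex of $(\Omega^\bullet[\bs],d-\eta)$ is flat over $K[\bs]$ and has finitely generated cohomology. So there is a bounded complex $\mathcal P$ of finitely generated projective $K[\bs]$-modules that computes the same cohomology after any base change.

Put $R_k=K[\bs]/\fm^k$. By the Artin-Rees lemma, for large $k$ the kernel of the horizontal map $H^q(\mathcal P)\to H^q(\mathcal P\otimes R_k)$ lies in $\fm H^q(\mathcal P)$. Hence $M^q/\fm M^q$ is a subquotient of $H^q(\mathcal P\otimes R_k)$. Filter $R_k$ by powers of $\fm$. Since $\eta$ acts by zero on the associated graded, $H^q(\mathcal P\otimes R_k)$ is an iterated extension of subquotients of the ordinary Gauss-Manin connection $H^q_{\rm dR}(Y/K)$. The latter is globally nilpotent by Katz's theorem (\cite{K1,K2}).

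Now let $n=1$, and take a reduction satisfying \eqref{iso}. The commuting operators $C_i/s$ are integral over $\cO_0$. As in \cite{EV2}, Proposition 5.3, applying all monomials in them to $\cO_0M^q$ generates a lattice. This lattice is stable under $\nabla$, and the $p$-curvature of its fiber at $s=0$ is zero. By Cartier's theorem (\cite{K1}, Theorem 5.1), that fiber has a flat basis. Any lift of this basis gives the required gauge.
\end{proof}

\subsection{Localization to the critical locus}

It remains to identify the classical limit. Let $Z\subset\overline Y_{\overline F}$ be the zero scheme of $\eta$, viewed as a section of $\Omega^1\otimes\overline F$. It may meet $D$ and may have any dimension. On $Z$ the absolute form $\eta$ equals $\sum_i\beta_idx_i$ with $\beta_i\in\cO(Z)$. Since $Z$ is proper, $\beta_i$ takes a single value $\beta_i(c)\in\overline F$ on each connected component $Z_c$.

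The Koszul complex $\mathcal K=(\Omega^\bullet\otimes\overline F,\eta\wedge)$ is exact outside $Z$. So $\HH^q(\mathcal K)=\bigoplus_c\HH^q_{Z_c}(\mathcal K)$, and we put
\[
\mu_c^q=\dim_{\overline F}\HH^q_{Z_c}(\mathcal K).
\]
If $Z_c$ is an isolated point of $Y$, then $\mu_c^q$ is its Milnor number for $q=\dim Y$, and is zero for other $q$.

\begin{theorem}\label{local}
For the family $M^q$ we have
\[
\chi_\infty=\prod_c\Bigl(z-\sum_i\xi_i\beta_i(c)\Bigr)^{\mu_c^q}.
\]
For almost all reductions, the characteristic polynomial of the $p$-curvature is the Frobenius twist of this product, evaluated at $\bs-\bs^p$.
\end{theorem}

The proof uses the following lemma. For projective $\overline Y$ it is a case of a theorem of Arapura (\cite{Ar}, Theorem IV.2.4). We include a short derivation from Saito's theory.

\begin{lemma}\label{degen}
For every $q$, we have $\dim_FM_F^q=\dim_{\overline F}\HH^q(\mathcal K)$.
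\end{lemma}

\begin{proof}
The statement involves only relative complexes, so we may assume $K=\mathbb C$. For an admissible variation of mixed Hodge structure on $Y$ with unipotent monodromy along $D$, the Hodge spectral sequence of the logarithmic de Rham complex of its canonical extension degenerates at $E_1$ (\cite{Sa}, 2.14, 3.11, 3.27).

Apply this to the $(k-1)$-st symmetric power of the Kummer extension of $\mathbb Q(0)$ by $\mathbb Q(1)^n$ defined by $\Phi_1,\dots,\Phi_n$. Its canonical extension is $(\cO_{\overline Y}\otimes R_k,d-\eta)$, and the Hodge filtration is the filtration by degree in $\bs$. The associated graded complex has differential $-\eta\wedge$. Therefore
\[
\dim H^q(\mathcal P\otimes R_k)=\dim H^q(\mathcal P'\otimes R_k),
\]
where $\mathcal P'$ is the analog of $\mathcal P$ for the differential $\eta\wedge$.

For a finitely generated $K[\bs]$-module $Q$, the ratio $\dim(Q\otimes R_k)/\dim R_k$ tends to the rank of $Q$ as $k\to\infty$. Applying this to the terms of $\mathcal P$ and to the cokernels of its differentials, we find that $\dim H^q(\mathcal P\otimes R_k)/\dim R_k$ tends to the rank of $H^q(\mathcal P)$. The same holds for $\mathcal P'$, and the lemma follows.
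\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Put $h=1/s_1$, and consider the finitely generated $\cO_\infty$-modules
\[
L^q=\HH^q\bigl(\overline Y,\Omega^\bullet\otimes_K\cO_\infty,\,h(d-\eta)\bigr).
\]
Rescaling $a$-forms by $h^a$ identifies $L^q\otimes F$ with $M^q_F$. Under this identification, the connecting homomorphism of \eqref{KO} for the differential $h(d-\eta)$ has components $h\nabla_i$.

Modulo $h$ the differential is $-h\eta\wedge$, where $h\eta=\sum_j(s_j/s_1)\,d\log\Phi_j$. By Lemma \ref{degen}, the special and generic fibers of this complex have cohomology of the same dimension in every degree. So all $L^q$ are free, and $L^q/hL^q$ is the cohomology of the special fiber. Thus $L^q$ is a lattice stable under all $h\nabla_i$, and we may use it to compute the classical limit. After extending scalars to $\overline F$ and rescaling again, $B_i^\infty$ becomes the $i$-th component $\vartheta_i$ of the connecting homomorphism of \eqref{KO} for the differential $\eta\wedge$.

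This differential is $\cO_{\overline Y}$-linear, so $\vartheta_i$ comes from an endomorphism of $\mathcal K$ in the derived category of coherent sheaves. In particular, it preserves each summand $\HH^q_{Z_c}(\mathcal K)$. The cohomology sheaves of $\mathcal K$ are $\cO_Z$-modules, and a local splitting of \eqref{KO} shows that $\vartheta_i$ acts on them by multiplication by $\beta_i$. The function $\beta_i-\beta_i(c)$ is nilpotent on $Z_c$. By the hypercohomology spectral sequence, $\vartheta_i-\beta_i(c)$ is nilpotent on $\HH^q_{Z_c}(\mathcal K)$. This proves the formula for $\chi_\infty$. The last assertion follows from Theorem \ref{question}.
\end{proof}

\end{document}
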